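\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norminf}[1]{\lVert #1\rVert_\infty}
\newcommand{\normone}[1]{\lVert #1\rVert_1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Playing Games with Few Outcomes using Sparse Forecasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximate Nash equilibria in games with few outcomes. In such a game, $n$ players choose among $k$ strategies, a rule maps their choices to one of $M$ outcomes, and each player's payoff depends only on her own strategy and the outcome. Anonymous games are the case where the outcome is the histogram of the strategies. Our main result is a quasi-polynomial-time approximation scheme for \emph{every} outcome rule: an $\eps$-approximate equilibrium can be computed in time $\exp(\poly(\log(nkM),1/\eps))$, given only black-box access to the rule. We assume no symmetry, additivity, continuity or bound on a player's influence. The result extends to players with independent private types. It therefore covers weighted anonymous games, elections under any voting rule, and single-item auctions with any tie-breaking rule. We also show, unconditionally, that polynomial time is impossible in this model, even with two strategies.

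The algorithm rests on the existence of simple equilibria, in which all but polylogarithmically many players respond to one common forecast supported on polylogarithmically many outcomes. The main tool is a continuous approximate Carath\'eodory theorem: a distribution can be sparsified by a \emph{continuous} map while the expectations of many bounded functions are nearly preserved. The same tool shows that any game whose payoff vectors have a small cover can be solved quickly, even if the cover is unknown.
\end{abstract}

\section{Introduction}
In many large games, a player cares only about her own choice and one public outcome. The outcome may be the winner of an election, the winner and the price in an auction, or the load on a few shared resources. The best understood examples are anonymous games, in which the outcome is the number of players who choose each strategy.

The complexity of anonymous games with a constant number of strategies is by now largely known. Daskalakis and Papadimitriou~\cite{DP08,DP15} gave a polynomial-time approximation scheme (PTAS). Its dependence on $1/\eps$ was reduced to quasi-polynomial in~\cite{DDKT16,DKS16}. Cheng, Diakonikolas and Stewart~\cite{CDS17} reached $\eps=n^{-1+\delta}$ in polynomial time, and showed that equilibria can be built from very simple strategies. On the negative side, the problem is PPAD-complete for exponentially small $\eps$~\cite{CDO15}. Recently Liu~\cite{Liu26} and Cheng~\cite{Che26} ruled out a fully polynomial-time approximation scheme, assuming that PPAD does not have much faster algorithms than those known.

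These algorithms depend heavily on the form of the outcome. The histogram of independent choices is a Poisson multinomial distribution, which is nearly determined by a few of its moments. Moments are additive, so dynamic programming can turn a guess of them back into a strategy profile. Outside the anonymous setting, algorithms have needed other strong assumptions. Kearns and Mansour~\cite{KM02} and Cummings {\em et al.}~\cite{CKRW15} require a low-dimensional real outcome, on which every player has small influence, and payoffs that are Lipschitz in it. The quasi-polynomial-time approximation scheme (QPTAS) of Lipton, Markakis and Mehta~\cite{LMM03} requires few players. For general $n$-player games, exponentially many queries are necessary even when $\eps$ is constant~\cite{Bab16,CCT17,Rub16}.

This raises a basic question: {\em Are anonymous games tractable because of their symmetry, or merely because they have few outcomes?} We show that, as far as quasi-polynomial time is concerned, few outcomes are enough. We also show that they are not enough for polynomial time.

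\subsection{Our Results and Techniques}
A \emph{game with $M$ outcomes} has $n$ players with $k$ strategies each. An \emph{outcome rule} $F$, which may be randomized, maps each pure profile to an outcome $o\in[M]$. If player $i$ plays $a$ and the outcome is $o$, she receives $u_i(a,o)\in[0,1]$. The input consists of the $N=nkM$ payoffs and an oracle for $F$. We study the following question:
\begin{quote}\em
How fast can we compute an $\eps$-approximate Nash equilibrium of a game with $M$ outcomes, if nothing is known about the outcome rule?
\end{quote}

\paragraph{Upper Bounds.}
Our algorithms are randomized and succeed with probability at least $2/3$. Running times include oracle calls.

\begin{theorem}[Main]\label{thm:main}
For any $\eps\in(0,1)$ and any $n$-player $k$-strategy game with $M$ outcomes, an $\eps$-approximate Nash equilibrium can be computed in time $(N/\eps)^{O(\eps^{-6}\log^3M\log N)}$.
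\end{theorem}

We know of no earlier algorithm for this problem that is subexponential in $n$, even for $k=M=2$. The theorem gives a QPTAS for each of the following classes.
\begin{itemize}
\item Weighted anonymous games with $k=O(1)$. Players have polynomially bounded integer weights, and payoffs are arbitrary functions of the total weight on each strategy.
\item Games with an outcome of polylogarithmically many bits, computed by any polynomial-size circuit.
\item Games among $r=\poly(\log n)$ teams, where each team shares an arbitrary payoff function with values in $[0,1]$. The outcome has one random bit per team, whose mean is that team's payoff.
\item Two-player games, where $M=k^2$.
\end{itemize}

Theorem~\ref{thm:main} follows from a structural result. A \emph{forecast} is a distribution over outcomes. A player's \emph{logit response} to it is the smoothed best response she would play if she had no effect on the outcome (see Section~\ref{sec:background}).

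\begin{theorem}\label{thm:simple}
Every $n$-player $k$-strategy game with $M$ outcomes has an $\eps$-approximate equilibrium in which all but $O(\eps^{-5}\log M\log(nk))$ players play their logit responses to one common forecast, supported on $O(\eps^{-6}\log^3M\log(nk))$ outcomes. Moreover, from the payoffs alone one can construct a list of $(N/\eps)^{O(\eps^{-6}\log^3M\log N)}$ profiles that contains such an equilibrium for every outcome rule.
\end{theorem}

The approach extends to incomplete information. Suppose each player has one of $T$ types, drawn independently. The outcome may depend on all types and strategies, and a player's payoff may also depend on her own type.

\begin{theorem}\label{thm:bayes}
For any game with $M$ outcomes and independent private types, an ex ante $\eps$-approximate Bayes--Nash equilibrium can be computed in time $\exp(O(\eps^{-13}\log^7(NT/\eps)))$.
\end{theorem}

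This applies to elections with private preferences and voting costs, under any voting rule. It also applies to single-item auctions on a finite grid of bids, under any allocation and tie-breaking rule, with the winner and the price as the outcome. When $k$ and $M$ are constant we obtain a PTAS.

\begin{theorem}\label{thm:ptas}
For any $n$-player $k$-strategy game with $M$ outcomes, an $\eps$-approximate Nash equilibrium can be computed in time $(N/\eps)^{O(M+\eps^{-3}k^2\log M)}$.
\end{theorem}

Our last algorithm does not refer to outcomes. The \emph{payoff vector} of a mixed profile lists the expected payoff of every strategy of every player. The cover-based algorithms for anonymous games must construct a cover, and must then realize its elements by profiles. We show that a small cover of the payoff vectors need only exist.

\begin{theorem}\label{thm:cover}
There is an algorithm that, given $\eps$ and oracle access to the payoffs of any $n$-player $k$-strategy game, computes an $\eps$-well-supported Nash equilibrium. If the payoff vectors of the game have an $(\eps/56)$-cover of size $P\ge2$ in $\ell_\infty$, its running time is $(nkP/\eps)^{O(\eps^{-6}\log^3P\log(nk))}$. The algorithm is given neither the cover nor $P$.
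\end{theorem}

\medskip
\noindent{\bf\em Overview of Techniques.}
The usual route to a QPTAS is to take an exact equilibrium and sparsify it by sampling~\cite{Alt94,LMM03,BBP17,Bar15}. A sample of $O(\log(nk)/\eps^2)$ outcomes does predict all payoffs to within $\eps$. But we cannot find a profile that produces these outcomes, because that would mean inverting a black box. Nor can we simply let the players respond to the sample. An error of $\eps$ in the forecast changes all $n$ mixed strategies slightly, and a rule such as majority amplifies this into a completely different outcome. Indeed, no fast algorithm can approximate \emph{every} equilibrium: if all players want an outcome that occurs at a single hidden profile, finding the best equilibrium takes exponentially many queries.

We therefore reverse the order, and sparsify \emph{before} taking a fixed point. Our main structural result (Proposition~\ref{prop:cara}) gives a continuous map $\Psi$ that sends every distribution over outcomes to one of polylogarithmic support and nearly preserves all $nk$ expected payoffs. Consider the loop in which players respond to a forecast, their responses induce a distribution over outcomes, and $\Psi$ turns this distribution into a new forecast. By Brouwer's theorem, some sparse forecast reproduces itself exactly, however much the rule amplifies errors. Sparse forecasts form a union of quasi-polynomially many simplices of polylogarithmic dimension. We can afford to search these simplices to inverse polynomial precision, which is finer than any amplification by $n$ players.

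Responding to a forecast is a mistake for a player who can influence the outcome. Inside the fixed-point map, we let such a player switch to a true approximate best response with some probability. The outcome carries at most $\log M$ nats of information about the independent choices of the players, and this bounds the expected number of switches by $O(\log M/\eps^3)$ (Lemma~\ref{lem:fixed}). The switches are then sparsified by ordinary sampling.

Several ingredients are borrowed. The principle that few players can be pivotal for a coarse outcome is due to Fudenberg, Levine and Pesendorfer~\cite{FLP98} and to Al-Najjar and Smorodinsky~\cite{AS00}. Sampling from product distributions was applied to games by Babichenko, Barman and Peretz~\cite{BBP17}. The construction of $\Psi$ combines $\ell_1$-regularized maximum entropy~\cite{DPS07} with an exponential race, as in correlated rounding~\cite{KT02} and low-diameter decompositions~\cite{MPX13}. The closest statement to Proposition~\ref{prop:cara} that we know is the comparison of stable nonlinear widths with entropy numbers by Cohen {\em et al.}~\cite{CDPW22}, whose sharp form is for Hilbert spaces. We need the $\ell_\infty$ norm.

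\paragraph{Lower Bounds.}
Since two-player games have $k^2$ outcomes, a polynomial dependence on both $N$ and $1/\eps$ would imply $\mathrm{PPAD}=\mathrm{FP}$~\cite{CDT09}. For the same reason, quasi-polynomial time is necessary for some constant $\eps$ under the exponential time hypothesis for PPAD~\cite{Rub16}. We add a bound that needs no assumption and only two strategies, a case in which anonymous games have a PTAS.

\begin{theorem}\label{thm:lower}
Fix $d\ge2$. Every randomized algorithm that finds a $(1/4)$-approximate equilibrium of $n$-player $2$-strategy games with $M=2^d$ outcomes makes $\Omega_d(n^{(d-1)/2})$ queries to the outcome rule. In particular, no algorithm for $\eps=1/4$ runs in time $\poly(n,k,M)$.
\end{theorem}

\noindent{\bf Remark.}
The exponent of $n$ must thus grow at least linearly in $\log M$. We do not determine its exact order. For anonymous games with constant $k$, the specialized algorithms cited above remain faster than ours. The equilibria in Theorems~\ref{thm:main}--\ref{thm:ptas} need not be well-supported.

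\section{Notation and Background}\label{sec:background}
We write $\Delta_M$ for the set of distributions on $[M]$, and $(y)_+=\max\{y,0\}$. Logarithms are natural unless a base is shown. We assume $k,M\ge2$. Except in Section~\ref{sec:cover}, we set
\[
\alpha=\eps/16,\qquad \beta=(\log k)/\alpha,\qquad W=(\log M)/\alpha^3 .
\]

\paragraph{Games with Few Outcomes.}
We include types from the start. Complete information is the case $T=1$. Player $i$ draws a type $\theta\in[T]$ from a known distribution $D_i$, independently of the others, and picks $a\in[k]$. We call the pair $c_i=(\theta,a)\in A=[T]\times[k]$ her \emph{choice}. Given $(c_1,\dots,c_n)\in A^n$, the oracle returns an outcome $o$ drawn from $F(c_1,\dots,c_n)$, and player $i$ receives $u_i(c_i,o)\in[0,1]$. We identify a \emph{mixed strategy} of player $i$ with a distribution $x_i$ on $A$ whose first marginal is $D_i$. These form a compact convex set.

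Let $x=(x_1,\dots,x_n)$ be any tuple of distributions on $A$, and draw the choices independently from them. We write $\pi(x)\in\Delta_M$ for the distribution of the outcome. We write $V_i(x)\in[0,1]^A$ for the vector whose entry $c$ is the expected payoff of player $i$ when her choice is fixed to $c$. The payoff vector is $V(x)=(V_1(x),\dots,V_n(x))$.

\paragraph{Approximate Equilibria.}
The \emph{regret} of player $i$ in a mixed profile $x$ is
\[
\reg_i(x)=\max_{y}\ip{y-x_i}{V_i(x)},
\]
where $y$ ranges over her mixed strategies. The profile is an \emph{$\eps$-approximate equilibrium} if every regret is at most $\eps$. For $T>1$ this is the ex ante notion. For $T=1$, the profile is \emph{$\eps$-well-supported} if $V_i(x)(a)\ge\max_{a'}V_i(x)(a')-\eps$ whenever $x_i(a)>0$.

\paragraph{Forecasts and Logit Responses.}
For a forecast $q\in\Delta_M$, let $U_i(q)\in[0,1]^A$ have entries $U_i(q)(c)=\sum_oq_ou_i(c,o)$. For $h\in\R^A$, let $\sigma_i(h)$ be the mixed strategy
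\[
\sigma_i(h)(\theta,a)=D_i(\theta)\frac{e^{\beta h(\theta,a)}}{\sum_{a'}e^{\beta h(\theta,a')}} .
\]
The \emph{logit response} of player $i$ to $q$ is $\sigma_i(U_i(q))$. For each type, $\sigma_i(h)$ maximizes expected payoff plus $1/\beta$ times entropy. Changing $h$ by at most $\gamma$ in each entry changes each probability by a factor of at most $e^{2\beta\gamma}$. These two facts give
\begin{equation}\label{eq:logit}
\ip{\sigma_i(h)}{h}\ge\max_y\ip{y}{h}-\alpha,
\qquad
\dtv(\sigma_i(h),\sigma_i(h'))\le2\beta\norminf{h-h'} .
\end{equation}

\paragraph{Total Variation Distance and Covers.}
Total variation distance is subadditive over independent coordinates, and payoffs lie in $[0,1]$. Hence, if $\sum_i\dtv(x_i,x_i')\le\gamma$, then
\begin{equation}\label{eq:perturb}
\norminf{V(x)-V(x')}\le\gamma
\qquad\text{and}\qquad
|\reg_i(x)-\reg_i(x')|\le2\gamma\ \text{ for all } i.
\end{equation}
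A \emph{$\gamma$-cover} of a set is a collection of points such that each point of the set is within distance $\gamma$ of one of them. A distribution is \emph{$t$-sparse} if its support has size at most $t$. Let $Q(M,t,\gamma)$ be the set of $t$-sparse elements of $\Delta_M$ whose entries are multiples of $1/\lceil t/\gamma\rceil$. This is a $\gamma$-cover, in $\ell_1$, of all $t$-sparse distributions. It has size $(Mt/\gamma)^{O(t)}$.

\paragraph{Testing a List of Profiles.}
Suppose a list of $L$ profiles contains a $12\alpha$-approximate equilibrium. With $\poly(NT,1/\alpha,\log L)$ oracle calls per profile, we can estimate all the payoff vectors to within $\alpha$, and so all regrets to within $2\alpha$, with probability $0.99$. We output any profile whose estimated regrets are at most $14\alpha$. Such a profile exists, and it is an $\eps$-approximate equilibrium. Each list below contains an $11\alpha$-approximate equilibrium. By~\eqref{eq:perturb}, the remaining slack lets us compute all probabilities to only $O(\log(NT/\eps))$ bits, so we ignore numerical precision from now on.

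\section{Searching Sparse Forecasts: Proof of Theorems~\ref{thm:main} and~\ref{thm:simple}}\label{sec:main}
We first show that there is an approximate equilibrium in which, in expectation, all but $W$ players follow a sparse forecast (Lemma~\ref{lem:fixed}). We then sparsify the behavior of the remaining players (Lemma~\ref{lem:sample}), and enumerate the resulting profiles (Algorithm~\ref{alg:main}).

\paragraph{Warm-up: The Case of $M=2$ Outcomes.}
Suppose there are two outcomes and that no player has a noticeable influence on the outcome. A forecast is then a number $q\in[0,1]$. Let $\phi(q)$ be the probability of the first outcome when everyone plays her logit response to $q$. The function $\phi$ is continuous, so it has a fixed point, and the responses to that fixed point form an approximate equilibrium. The slope of $\phi$ may be large, but it is $O(\beta n)$ by~\eqref{eq:logit}. Searching a grid of inverse polynomial width therefore succeeds.

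\paragraph{The General Case: $M$ Outcomes.}
The same search over $\Delta_M$ would take time exponential in $M$. The next proposition removes this obstacle.

\begin{proposition}[Continuous approximate Carath\'eodory theorem]\label{prop:cara}
Let $H\in[0,1]^{D\times M}$ and $\delta\in(0,1)$. There are an explicit integer $t=t(M,D,\delta)=O(\delta^{-6}\log^3M\log(2D))$ and a continuous map $\Psi:\Delta_M\to\Delta_M$ such that, for every $\pi\in\Delta_M$,
\[
\Psi(\pi)\text{ is $t$-sparse}\qquad\text{and}\qquad\norminf{H\Psi(\pi)-H\pi}\le\delta .
\]
\end{proposition}

The proof is given in Section~\ref{sec:cara}. Our algorithms never compute $\Psi$, and use only the value of $t$. Applying the proposition to the matrix with entries $H_{(i,c),o}=u_i(c,o)$ and to $\delta=\alpha$, we get a continuous map with $t$-sparse values such that
\begin{equation}\label{eq:psi}
\norminf{U_i(\Psi(\pi))-U_i(\pi)}\le\alpha\qquad\text{for all } i \text{ and } \pi .
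\end{equation}

Next we measure the influence of the players. Let $e_i(x)=V_i(x)-U_i(\pi(x))$. This is the error that player $i$ makes by ignoring her own effect on the outcome. We write $e_i(x)^2$ for its entrywise square.

\begin{lemma}\label{lem:info}
For every profile $x$, we have $\sum_i\ip{x_i}{e_i(x)^2}\le\frac12\log M$.
\end{lemma}
\begin{proof}
Draw the choices $c_1,\dots,c_n$ from $x$ and let $o$ be the outcome. The choices are independent, so the chain rule for mutual information gives
\begin{equation}\label{eq:info}
\sum_iI(c_i;o)\le I(c_1,\dots,c_n;o)\le\log M .
\end{equation}
Let $\pi^{i,c}$ be the distribution of $o$ when $c_i$ is fixed to $c$. Then $V_i(x)(c)=U_i(\pi^{i,c})(c)$, and so $|e_i(x)(c)|\le\dtv(\pi^{i,c},\pi(x))$. By Pinsker's inequality,
\[
I(c_i;o)=\sum_cx_i(c)\,\mathrm{KL}\big(\pi^{i,c}\,\|\,\pi(x)\big)\ge2\ip{x_i}{e_i(x)^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixed}
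Let $\Psi:\Delta_M\to\Delta_M$ be continuous and satisfy~\eqref{eq:psi}. There is a $6\alpha$-approximate equilibrium $x$ of the form
\[
x_i=(1-w_i)b_i+w_iz_i,\qquad b_i=\sigma_i(U_i(q)),\qquad z_i=\sigma_i(V_i(x)),\qquad q=\Psi(\pi(x)),
\]
where $w_i\in[0,1]$ and $\sum_iw_i\le W$. Moreover, $\norminf{e_i(x)}\ge\alpha/2$ whenever $w_i>0$.
\end{lemma}
\begin{proof}
For any profile $x$, define $q$, $b_i$ and $z_i$ by the formulas above, and set
\[
g_i=\ip{z_i-b_i}{V_i(x)},\qquad w_i=(1-\alpha)\min\{1,(g_i/\alpha-4)_+\}.
\]
The map $x\mapsto((1-w_i)b_i+w_iz_i)_{i\in[n]}$ is continuous on the compact convex set of mixed profiles. Let $x$ be a fixed point, which exists by Brouwer's theorem.

By~\eqref{eq:logit}, $\reg_i(x)\le\alpha+(1-w_i)g_i$. If $g_i\le5\alpha$, this is at most $6\alpha$. Otherwise $1-w_i=\alpha$, and since $g_i\le1$ it is at most $2\alpha$.

Now suppose that $w_i>0$, so $g_i>4\alpha$. By~\eqref{eq:psi} and~\eqref{eq:logit},
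\[
\ip{z_i-b_i}{U_i(\pi(x))}\le\ip{z_i-b_i}{U_i(q)}+2\alpha\le3\alpha .
\]
Writing $e_i=e_i(x)$, we conclude that $\ip{z_i-b_i}{e_i}\ge\alpha$. This gives $\norminf{e_i}\ge\alpha/2$. By Jensen's inequality it also gives
\[
\alpha^2\le2\ip{z_i}{e_i}^2+2\ip{b_i}{e_i}^2\le2\ip{z_i+b_i}{e_i^2}.
\]
Both $w_i$ and $1-w_i$ are at least $\alpha w_i$, because $w_i\le1-\alpha$. Therefore
\[
\ip{x_i}{e_i^2}\ge\alpha w_i\ip{z_i+b_i}{e_i^2}\ge\alpha^3w_i/2 .
\]
Summing over $i$ and applying Lemma~\ref{lem:info} gives $\sum_iw_i\le W$.
\end{proof}

The weights $w_i$ have a small sum, but they may be spread over all the players. We concentrate them by sampling. The following is Hoeffding's inequality for multi-sample $U$-statistics~\cite{Hoe63}; see also~\cite{BBP17}. We include the short proof.

\begin{lemma}\label{lem:sample}
Let $\mu_1,\dots,\mu_n$ be distributions on finite sets, and let $h$ map the product of these sets to $[0,1]$. Let $\wh\mu_i$ be the empirical distribution of $s$ samples from $\mu_i$, all samples being independent. Then
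\[
\Pr\big[\,|\E_{\wh\mu_1\times\dots\times\wh\mu_n}h-\E_{\mu_1\times\dots\times\mu_n}h|>r\,\big]\le2e^{-2sr^2}.
\]
\end{lemma}
\begin{proof}
Index the samples from $\mu_i$ as $Y_{i,l}$ with $l\in\mathbb{Z}_s$. The empirical expectation is the average, over all $(d_1,\dots,d_n)\in\mathbb{Z}_s^n$, of $\frac1s\sum_lh(Y_{1,l+d_1},\dots,Y_{n,l+d_n})$. Each of these is a mean of $s$ independent $[0,1]$-valued variables with the correct expectation. By convexity, the moment generating function of the average obeys the same bound as that of each term. Chernoff's method then gives the claim.
\end{proof}

For the rest of this section $T=1$, so that $A=[k]$. Set
\[
t=t(M,nk,\alpha),\qquad\gamma=\frac{\alpha}{2\beta n},\qquad s=\lceil\alpha^{-2}\log(8nk)\rceil .
\]

\begin{algorithm}[ht]
\caption{Forecast Search}\label{alg:main}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{The payoffs $u_i(a,o)$, an oracle for $F$, and $\eps\in(0,1)$.}
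\Output{An $\eps$-approximate Nash equilibrium.}
\ForAll{$q'\in Q(M,t,\gamma)$}{
  \ForAll{nonnegative integers $(m_{i,a})$ with $\sum_{i,a}m_{i,a}\le2sW$ and $\sum_am_{i,a}\le s$ for all $i$}{
    Add to the list the profile $x'_i=\big(1-\frac1s\sum_am_{i,a}\big)\,\sigma_i(U_i(q'))+\frac1s(m_{i,1},\dots,m_{i,k})$\;
  }
}
Test the list as in Section~\ref{sec:background}, and return a profile that passes\;
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:simple}]
We show that the list contains an $11\alpha$-approximate equilibrium. Let $x,q,b_i,z_i,w_i$ be given by Lemma~\ref{lem:fixed} for the map $\Psi$ of Proposition~\ref{prop:cara}. In particular, $q$ is $t$-sparse.

Let $\mu_i$ be the distribution on $\{\bot\}\cup A$ that gives mass $1-w_i$ to $\bot$ and mass $w_iz_i(a)$ to each $a$. Drawing from $\mu_i$, and replacing $\bot$ by a draw from $b_i$, yields $x_i$. Take $s$ samples from each $\mu_i$, and let $m_{i,a}$ count those equal to $a$. Let $\wh x_i$ be the mixed strategy obtained by drawing from $\wh\mu_i$ and replacing $\bot$ by a draw from $b_i$.

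Each entry of $V(\wh x)$ is an empirical expectation as in Lemma~\ref{lem:sample}, and so is each $\ip{\wh x_i}{V_i(x)}$. Their true expectations are the corresponding entry of $V(x)$ and $\ip{x_i}{V_i(x)}$. Hence
\[
\norminf{V(\wh x)-V(x)}\le\alpha
\qquad\text{and}\qquad
|\ip{\wh x_i-x_i}{V_i(x)}|\le\alpha\ \text{ for all } i,
\]
except with probability $2(nk+n)e^{-2s\alpha^2}<1/2$. By Markov's inequality, $\sum_{i,a}m_{i,a}\le2sW$ with probability at least $1/2$. Fix samples for which all these events hold. Then $\reg_i(\wh x)\le\reg_i(x)+3\alpha\le9\alpha$ for every $i$.

Choose $q'\in Q(M,t,\gamma)$ with $\normone{q-q'}\le\gamma$. Let $x'$ be the profile on the list given by $q'$ and $(m_{i,a})$. By~\eqref{eq:logit}, $\sum_i\dtv(x'_i,\wh x_i)\le2\beta\gamma n=\alpha$. By~\eqref{eq:perturb}, $x'$ is an $11\alpha$-approximate equilibrium.

In $x'$, all but $2sW=O(\eps^{-5}\log M\log(nk))$ players play their logit responses to the $t$-sparse forecast $q'$. The list does not depend on $F$, and its size is at most
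\[
|Q(M,t,\gamma)|\cdot(nk+1)^{2sW}=(N/\eps)^{O(\eps^{-6}\log^3M\log N)} .
\]
This proves Theorem~\ref{thm:simple}. Testing the list proves Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cara}}\label{sec:cara}
We would like to sample from $\pi$ using randomness that is fixed in advance, and to interpolate whenever a sample is about to change. This fails as stated, because some $\pi$ will be correlated with the randomness. So we first move $\pi$ into a family of Gibbs distributions that has a small cover. We then fix randomness that is good for this whole family.

Set $\eta=\delta/24$ and $\Lambda=(\log M)/\eta$. For $f\in\R^M$, let $p_f\in\Delta_M$ be given by $p_f(o)\propto e^{f_o}$.

\begin{claim}\label{clm:gibbs}
There is a continuous map $\lambda:\Delta_M\to\R^D$ such that, for all $\pi$, we have $\normone{\lambda(\pi)}\le\Lambda$, and $f=H^\top\lambda(\pi)$ satisfies $\norminf{Hp_f-H\pi}\le2\eta$.
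\end{claim}
\begin{proof}
Let $\lambda(\pi)$ maximize
\[
\Phi_\pi(\lambda)=\ip{\lambda}{H\pi}-\log\sum_oe^{(H^\top\lambda)_o}-\eta\normone{\lambda}-\frac{\eta}{2\Lambda}\lVert\lambda\rVert_2^2 .
\]
This function is strongly concave, and $\pi$ enters only through the linear term. So the maximizer is unique and is a Lipschitz function of $\pi$. The first two terms have a nonpositive sum, because $\ip{\lambda}{H\pi}\le\max_o(H^\top\lambda)_o$. Thus
\[
-\eta\normone{\lambda(\pi)}\ge\Phi_\pi(\lambda(\pi))\ge\Phi_\pi(0)=-\log M,
\]
which is the bound on the norm. The gradient of the first two terms is $H\pi-Hp_f$. By optimality, its $j$th entry has absolute value at most $\eta+(\eta/\Lambda)|\lambda_j(\pi)|\le2\eta$.
\end{proof}

The cover comes from Maurey's sampling argument. Let $m=\lceil2\Lambda^2\eta^{-2}\log(4M)\rceil$. Let $\mathcal N\subset\R^M$ consist of all averages of $m$ vectors, each of which is zero or $\pm\Lambda$ times a row of $H$. Then $|\mathcal N|\le(2D+1)^m$.

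\begin{claim}\label{clm:net}
If $\normone{\lambda}\le\Lambda$, then $\norminf{H^\top\lambda-f^0}\le\eta$ for some $f^0\in\mathcal N$.
\end{claim}
\begin{proof}
Consider the random vector that equals $\mathrm{sign}(\lambda_j)\Lambda$ times row $j$ with probability $|\lambda_j|/\Lambda$, and is zero otherwise. It has mean $H^\top\lambda$ and entries in $[-\Lambda,\Lambda]$. By Hoeffding's inequality, the average of $m$ independent copies is farther than $\eta$ from the mean with probability at most $2Me^{-m\eta^2/(2\Lambda^2)}\le1/2$.
\end{proof}

Next we describe the randomness. Let $g\in\R^M$ have entries $g_o=-\log E_o$, where the $E_o$ are independent exponential variables with mean one. For $f\in\R^M$, the \emph{winner} $o(f,g)$ is the index that maximizes $f_o+g_o$. It is almost surely unique. Let $Z(f,g)$ be the number of other indices for which $f_o+g_o$ is within $3\eta$ of the maximum.

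\begin{claim}\label{clm:race}
For each fixed $f$, the winner has distribution $p_f$, and $\E[e^{Z(f,g)}]\le e^{9\eta}$.
\end{claim}
\begin{proof}
Regard $E_o/p_f(o)$ as the first arrival of a Poisson process of rate $p_f(o)$, these processes being independent. Their union is a Poisson process of rate one. The winner is the label of its first arrival, so it has distribution $p_f$.

Let $\tau$ be the time of that arrival, and put $\omega=3\eta\le1/8$. Then $Z$ is at most the number of arrivals in $(\tau,e^\omega\tau]$. Given $\tau$, this number is Poisson with mean $(e^\omega-1)\tau$. Since $\tau$ is exponential with mean one, the number is geometric, and $\Pr[Z\ge j]\le(1-e^{-\omega})^j\le\omega^j$. Therefore
\[
\E[e^Z]\le1+\sum_{j\ge1}(e^j-e^{j-1})\omega^j=1+\frac{(e-1)\omega}{1-e\omega}\le1+3\omega\le e^{9\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cara}]
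Let $S=\lceil(m+1)\eta^{-2}\log(2D+1)\rceil$ and $t=2S$. Since $m=O(\eta^{-4}\log^3M)$, this $t$ has the stated order. Draw independent copies $g^1,\dots,g^S$ of $g$. For $f^0\in\mathcal N$, let $\wh p_{f^0}$ be the empirical distribution of the winners $o(f^0,g^1),\dots,o(f^0,g^S)$. We want
\begin{equation}\label{eq:good}
\norminf{H\wh p_{f^0}-Hp_{f^0}}\le\eta
\qquad\text{and}\qquad
\sum_{l=1}^SZ(f^0,g^l)\le12\eta S .
\end{equation}
By Claim~\ref{clm:race} and Hoeffding's inequality, the first condition fails with probability at most $2De^{-2\eta^2S}$. By Claim~\ref{clm:race} and Markov's inequality, the second fails with probability at most $e^{-3\eta S}\le e^{-2\eta^2S}$. Since $(2D+1)^{m+1}e^{-2\eta^2S}<1$, we can fix $g^1,\dots,g^S$ so that~\eqref{eq:good} holds for every $f^0\in\mathcal N$.

For a real vector $h$, define the distribution $\rho_\eta(h)$ on its indices by
\begin{equation}\label{eq:rho}
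\rho_\eta(h)_o\ \propto\ \big(h_o-\max_{o'}h_{o'}+\eta\big)_+ .
\end{equation}
The normalizing constant is at least $\eta$, so $\rho_\eta$ is continuous. It is supported on the indices within $\eta$ of the maximum. Define
\[
\Psi(\pi)=\frac1S\sum_{l=1}^S\rho_\eta\big(H^\top\lambda(\pi)+g^l\big).
\]
This map is continuous by Claim~\ref{clm:gibbs}.

Fix $\pi$, let $f=H^\top\lambda(\pi)$, and take $f^0\in\mathcal N$ from Claim~\ref{clm:net}. An index within $\eta$ of the maximum of $f+g^l$ is within $3\eta$ of the maximum of $f^0+g^l$. This has two consequences. First, the support of $\Psi(\pi)$ has size at most $\sum_l(1+Z(f^0,g^l))\le2S$. Second, if $Z(f^0,g^l)=0$, then $\rho_\eta(f+g^l)$ is the point mass at $o(f^0,g^l)$. By~\eqref{eq:good} this holds for all but $12\eta S$ values of $l$, so $\dtv(\Psi(\pi),\wh p_{f^0})\le12\eta$.

Finally, $\norminf{f-f^0}\le\eta$ gives $\dtv(p_f,p_{f^0})\le1-e^{-2\eta}\le2\eta$. The entries of $H$ lie in $[0,1]$. Passing from $\Psi(\pi)$ to $\wh p_{f^0}$, then to $p_{f^0}$, then to $p_f$ and then to $\pi$, we obtain
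\[
\norminf{H\Psi(\pi)-H\pi}\le12\eta+\eta+2\eta+2\eta\le\delta.\qedhere
\]
\end{proof}

\noindent{\bf Remark.}
Without continuity, sparsity $O(\delta^{-2}\log D)$ suffices, whatever the value of $M$. With continuity, a dependence on $M$ is unavoidable. Let the columns of $H$ be all $M=2^D$ vectors in $\{0,1\}^D$, and let $\delta<1/2$. For $y\in[0,1]^D$, let $\pi_y$ be the product distribution with mean $y$. The continuous map $y\mapsto H\Psi(\pi_y)$ moves each point by at most $\delta$. By Brouwer's theorem its image contains $[\delta,1-\delta]^D$. The image lies in finitely many simplices of dimension at most $t-1$, so $t>D=\log_2M$.

\section{Reductions: Proof of Theorem~\ref{thm:lower}}
We reduce from the search for a discrete fixed point. A group of players encodes each coordinate, and the outcome tells each group which way to move.

A function $f:[R]^d\to\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$ is \emph{bounded} if $p+f(p)\in[R]^d$ for every $p$. It is \emph{direction-preserving} if no two points at $\ell_\infty$ distance one have opposite nonzero values. Every bounded direction-preserving function has a zero.

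\begin{lemma}[Chen and Teng~\cite{CT07}]\label{lem:ct}
For each fixed $d\ge2$, a randomized algorithm needs $\Omega_d(R^{d-1})$ queries to find a zero of a bounded direction-preserving function on $[R]^d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor n/d\rfloor$ and $R=\lfloor\sqrt\ell/(30d^2)\rfloor$, where $n$ is large. Given $f$ as in Lemma~\ref{lem:ct}, let $g:[1,R]^d\to\R^d$ be its multilinear interpolation on each unit cube. Write $[y]_a^b$ for the number $y$ truncated to $[a,b]$. For $y\in[0,1]^d$ define
\[
\phi(y)_j=1+(R-1)[3y_j-1]_0^1,\qquad h_j(y)=[\,d\cdot g_j(\phi(y))\,]_{-1}^{1} .
\]
At adjacent grid points, $f_j$ differs by at most one. Hence $|h_j(y)-h_j(y')|\le3dR\normone{y-y'}$.

The game has $d$ groups of $\ell$ players, with strategies $0$ and $1$. Any remaining players have payoff zero and are ignored. Let $Y_j$ be the fraction of group $j$ that plays $1$. The outcome $o\in\{0,1\}^d$ has independent bits with $\Pr[o_j=1]=(1+h_j(Y))/2$. A player in group $j$ receives $1$ if her strategy equals $o_j$, and $0$ otherwise. The payoffs do not depend on $f$, and one call to the outcome rule needs at most $2^d$ queries to $f$.

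Let $x$ be a $(1/4)$-approximate equilibrium and let $\bar y=\E[Y]$. Even when one player's strategy is fixed, we have $\E\normone{Y-\bar y}\le d/(2\sqrt\ell)+1/\ell\le d/\sqrt\ell$. So $\E[h_j(Y)]$ is then within $3d^2R/\sqrt\ell\le1/10$ of $h_j(\bar y)$. For each player $i$ in group $j$ it follows that
\[
\big|V_i(x)(1)-V_i(x)(0)-h_j(\bar y)\big|\le1/10 .
\]

Take a unit cube of the grid that contains $\phi(\bar y)$, and suppose that $f$ vanishes at none of its corners. No two corners have opposite values, so $\normone{g(\phi(\bar y))}=1$. Hence $h_j(\bar y)=\pm1$ for some $j$. Suppose $h_j(\bar y)=1$; the other case is symmetric. Each player in group $j$ then plays $0$ with probability at most $0.25/0.9<1/3$. Thus $\bar y_j>2/3$ and $\phi(\bar y)_j=R$. Since $f$ is bounded, $g_j\le0$ on this face of the cube $[1,R]^d$. This contradicts $h_j(\bar y)=1$.

So $2^d$ further queries reveal a zero of $f$. By Lemma~\ref{lem:ct}, the number of calls to the outcome rule is $\Omega_d(R^{d-1})=\Omega_d(n^{(d-1)/2})$. Since $d$ is an arbitrary constant, no polynomial in $n$, $k$ and $M$ bounds this number.
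\end{proof}

\section{Proof of Theorems~\ref{thm:bayes} and~\ref{thm:ptas}}
Lemma~\ref{lem:fixed} already allows private types. The new difficulty is that a few samples from $z_i$ do not specify what to play for every type. We use the samples only to recover the payoff vector, from which $z_i$ can be recomputed.

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Set
\[
t=t(M,nTk,\alpha),\qquad r=\frac{\alpha}{13\beta W},\qquad s=\lceil r^{-2}\log(12nTk)\rceil .
\]
Let $x,q,b_i,z_i,w_i$ be given by Lemma~\ref{lem:fixed}, with $q$ being $t$-sparse. As before, take $s$ samples from the distribution $\mu_i$ on $\{\bot\}\cup A$ that has mass $1-w_i$ on $\bot$ and $w_iz_i(c)$ on $c$. Let $m_{i,c}$ count the samples equal to $c$, and put $\wh w_i=\frac1s\sum_cm_{i,c}$. Define
\[
\wh x_i=(1-\wh w_i)b_i+\tfrac1s(m_{i,c})_{c\in A},\qquad
\bar x_i=(1-\wh w_i)b_i+\wh w_iz_i .
\]
Here $\bar x_i$ is a mixed strategy. The distribution $\wh x_i$ may have the wrong marginal on types, but $V(\wh x)$ is still defined.

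Lemma~\ref{lem:sample} applies to each $\wh w_i$ and to each entry of $V(\wh x)$. It also applies to each entry of $V(\bar x)$, by replacing every sample other than $\bot$ with a fresh draw from $z_i$. The total failure probability is at most $6nTk\,e^{-2sr^2}<1/2$. Together with Markov's inequality, this shows that for some samples
\[
\norminf{V(\wh x)-V(x)}\le r,\qquad
\norminf{V(\bar x)-V(x)}\le r,\qquad
\max_i|\wh w_i-w_i|\le r,\qquad
\sum_i\wh w_i\le2W .
\]
In particular, $\reg_i(\bar x)\le6\alpha+3r\le9\alpha$ for every $i$.

The algorithm enumerates all $q'\in Q(M,t,r/(2\beta n))$, and all counts $(m_{i,c})$ with $\sum_cm_{i,c}\le s$ for each $i$ and with total at most $2sW$. For each guess it computes $b_i'=\sigma_i(U_i(q'))$, and forms $\wh x'$ by using $b'_i$ in place of $b_i$ in the definition of $\wh x$. Using the oracle, it computes an estimate $\wt V$ that is within $r$ of $V(\wh x')$ with probability $0.99$. It then adds to its list the mixed profile
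\[
\wt x_i=(1-\wh w_i)b_i'+\wh w_i\,\sigma_i(\wt V_i).
\]

Consider the guess with the counts fixed above and with $\normone{q-q'}\le r/(2\beta n)$. By~\eqref{eq:logit}, $\sum_i\dtv(b_i,b_i')\le r$. By~\eqref{eq:perturb}, $\norminf{\wt V-V(x)}\le3r$. Using~\eqref{eq:logit} again, $\dtv(\sigma_i(\wt V_i),z_i)\le6\beta r$. Since $\beta,W\ge1$,
\[
\sum_i\dtv(\wt x_i,\bar x_i)\le r+2W\cdot6\beta r\le\alpha .
\]
So $\wt x$ is an $11\alpha$-approximate equilibrium, and testing the list succeeds. We have $sW=O(\eps^{-13}\log^6(NT))$, and $t$ is of smaller order. The number of guesses is therefore $\exp(O(\eps^{-13}\log^7(NT/\eps)))$.
\end{proof}

For the PTAS we force every player to randomize a little, as in~\cite{GT17,CDS17}. This bounds the number of influential players directly, so no sampling is needed.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $G$ be the given game, and define a game $G'$ with the same payoffs and a new outcome rule. Each chosen strategy $a_i$ is independently replaced, with probability $\alpha$, by a uniformly random one. The rule $F$ is applied to the resulting strategies $\wt a_i$, and player $i$ receives $u_i(a_i,o)$.

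Apply Lemma~\ref{lem:fixed} to $G'$, with $\Psi$ the identity. Let $y$ be the resulting profile and $\pi$ its outcome distribution. If $w_i>0$, then $\norminf{e_i(y)}\ge\alpha/2$, so fixing $a_i$ to some value moves the outcome distribution by at least $\alpha/2$ in total variation. That distribution is a mixture of the ones obtained by fixing $\wt a_i$. Hence fixing $\wt a_i$ to some value also moves it by at least $\alpha/2$. This value has probability at least $\alpha/k$, so Pinsker's inequality gives $I(\wt a_i;o)\ge\alpha^3/(2k)$. The $\wt a_i$ are independent. As in~\eqref{eq:info}, at most $2kW$ players therefore have $w_i>0$. All the others play their logit responses to $\pi$.

We enumerate the set of exceptional players, a strategy in $Q(k,k,\alpha/n)$ for each of them, and a forecast in $Q(M,M,\alpha/(2\beta n))$. There are $(N/\eps)^{O(M+k^2W)}$ possibilities. One of them gives a profile $y'$ with $\sum_i\dtv(y_i,y'_i)\le\alpha$, which is an $8\alpha$-approximate equilibrium of $G'$.

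For each possibility we list the profile $x_i=(1-\alpha)y'_i+\alpha(1/k,\dots,1/k)$. The payoff vector of $x$ in $G$ is within $\alpha$ of that of $y'$ in $G'$, and $\dtv(x_i,y'_i)\le\alpha$. So the list contains an $11\alpha$-approximate equilibrium of $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}
The algorithm keeps a list of payoff vectors that it has seen, and lets the players respond to sparse mixtures of them. We show that each round finds either an equilibrium or a payoff vector far from all those on the list.

In this section $\alpha=\eps/14$ and $\gamma=\alpha^2/(4nk)$. We estimate payoff vectors to within $\alpha/4$ by sampling, and allow the $j$th estimate to fail with probability $1/(10j^2)$. With probability at least $2/3$ no estimate fails, and we assume this below.

Let $v_1,\dots,v_m\in[0,1]^{nk}$ be the current list. Initially it holds the estimated payoff vector of an arbitrary profile. For $q\in\Delta_m$, define
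\[
v(q)=\sum_lq_lv_l,\qquad x(q)_i=\rho_\alpha(v(q)_i),
\]
where $\rho_\alpha$ is as in~\eqref{eq:rho} and $v(q)_i\in[0,1]^k$ is the block of player $i$. For $h,h'\in\R^k$ we have $\dtv(\rho_\alpha(h),\rho_\alpha(h'))\le2k\norminf{h-h'}/\alpha$. By~\eqref{eq:perturb}, $\normone{q-q'}\le\gamma$ therefore implies
\begin{equation}\label{eq:close}
\norminf{v(q)-v(q')}\le\alpha/2,\qquad\norminf{V(x(q))-V(x(q'))}\le\alpha/2 .
\end{equation}

Let $t=t(m,nk,\alpha)$, or $t=1$ if $m=1$. In one round, the algorithm goes through all $q\in Q(m,t,\gamma)$ and computes an estimate $\wh v$ of $V(x(q))$. It then checks two conditions.
\begin{enumerate}
\item[(a)] If $\norminf{\wh v-v(q)}\le6\alpha$, it outputs $x(q)$.
\item[(b)] Otherwise, if $\norminf{\wh v-v_l}>\alpha$ for every $l$, it appends $\wh v$ to the list and starts a new round.
\end{enumerate}

\begin{lemma}\label{lem:progress}
In every round, some $q\in Q(m,t,\gamma)$ satisfies (a) or (b).
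\end{lemma}
\begin{proof}
Let $\Psi$ be given by Proposition~\ref{prop:cara} for the matrix with columns $v_1,\dots,v_m$ and $\delta=\alpha$. If $m=1$, let $\Psi$ be the identity. For $q\in\Delta_m$, let $\nu(q)\in\Delta_m$ be obtained by applying $\rho_\alpha$ to the vector with entries $-\norminf{V(x(q))-v_l}$. The map $q\mapsto\Psi(\nu(q))$ is continuous, so it has a fixed point $q^*$, which is $t$-sparse. Let $V^*=V(x(q^*))$. Choose $q\in Q(m,t,\gamma)$ with $\normone{q-q^*}\le\gamma$. By~\eqref{eq:close}, its estimate satisfies $\norminf{\wh v-V^*}\le3\alpha/4$.

If $V^*$ is farther than $2\alpha$ from every $v_l$, then $\wh v$ is farther than $\alpha$ from every $v_l$, and we are done. Otherwise $\nu(q^*)$ is supported on vectors within $3\alpha$ of $V^*$. Hence $\norminf{v(\nu(q^*))-V^*}\le3\alpha$. Since $q^*=\Psi(\nu(q^*))$, we get $\norminf{v(q^*)-V^*}\le4\alpha$. By~\eqref{eq:close}, $\norminf{\wh v-v(q)}\le3\alpha/4+4\alpha+\alpha/2\le6\alpha$, which is (a).
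\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose the algorithm outputs $x(q)$. Then $\norminf{V(x(q))-v(q)}\le6.25\alpha$. Each strategy in the support of $x(q)_i$ is within $\alpha$ of the best for $v(q)_i$. It is therefore within $13.5\alpha\le\eps$ of the best for $V_i(x(q))$, so the output is $\eps$-well-supported.

The vectors on the list are pairwise more than $\alpha$ apart. Each is within $\alpha/4$ of a true payoff vector, and hence within $\alpha/2$ of a point of the assumed cover. No two can be that close to the same point, so $m\le P$ at all times. By Lemma~\ref{lem:progress}, the algorithm stops within $P$ rounds. Each round takes time $(nkP/\eps)^{O(t)}$, where $t=O(\eps^{-6}\log^3P\log(nk))$.
\end{proof}

\end{document}
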